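\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}

\title[N\'eron functions and the Boyd--Lawton formula]{N\'eron Functions and the Boyd--Lawton Formula on Abelian Varieties}
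\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G50, 11R06. Secondary: 11G10, 14G40, 14K25, 32B20.}

\begin{document}

\begin{abstract}
We show that the mean value of a N\'eron function on an abelian variety over a number field is the limit of its mean values on translates of abelian subvarieties that satisfy no small linear relation. The convergence is uniform in the place and in the translate, and the exponent in our error term is optimal. We deduce an asymptotically exact arithmetic B\'ezout formula for the intersection of a divisor with such a translate. This extends the limit formula of Boyd and Lawton for Mahler measures from tori to all abelian varieties. The main new ingredient is a bound for the small values of a real-analytic function on a compact torus that is uniform over all cosets of all subtori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
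\tableofcontents

\section{Introduction}\label{S:intro}

The logarithmic Mahler measure $m(P)$ of a non-zero Laurent polynomial $P$ in $n$ variables is the mean value of $\log|P|$ on the unit torus. Answering a question of Boyd~\cite{Boy81}, Lawton~\cite{Law83} proved that
\begin{equation}\label{E:lawton}
 m\bigl(P(z^{a_1},\dots,z^{a_n})\bigr)\longrightarrow m(P)\qquad\text{as }\rho(a)\to\infty\,,
\end{equation}
where $\rho(a)$ is the length of a shortest non-zero integer vector orthogonal to $a\in\Z^n$. This formula connects Lehmer's problem with Mahler measures in several variables. It is also the basis of Smyth's theorem on closed sets of Mahler measures~\cite{Smy18}, and it enters the work of Dimitrov and Habegger on averages of $\log|P|$ over Galois orbits of torsion points~\cite{DH24}.

On an abelian variety, the function $-\log|P|$ is replaced by the N\'eron functions of a divisor, and the Mahler measure by the canonical height of the divisor; see, for instance, \cite{EF96, CLT09}. One would like to know whether~\eqref{E:lawton} survives. The usual equidistribution theorems do not decide this, because N\'eron functions are unbounded. Lawton's method does not apply either: it uses the fact that $P(z^{a_1},\dots,z^{a_n})$ has a bounded number of terms, whereas theta functions have infinitely many. We prove the formula for all abelian varieties and all divisors.

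Let $A$ be an abelian variety of dimension $g$ over a number field $K$. We assume that all endomorphisms of $A$, and hence all abelian subvarieties, are defined over $K$. We fix a norm on $\End(A)\otimes\R$. For an abelian subvariety $B\subsetneq A$, the analogue of $\rho(a)$ is
\[
 \delta(B)=\min\{\|\varphi\| : \varphi\in\End(A),\ \varphi\ne0,\ \varphi(B)=0\}\,.
\]
A sequence $(B_j)$ satisfies $\delta(B_j)\to\infty$ if and only if no proper abelian subvariety contains infinitely many of its terms. For a divisor $D$ on $A$ and a place $v$ of $K$, let $\lambda_{D,v}$ be a N\'eron function. Every translate $Y=x+B$ with $x\in A(\C_v)$ carries a canonical probability measure $\mu_{Y,v}$, which is the Haar measure when $v$ is archimedean (see Section~\ref{S:neron}).

The main result of this paper is a limit formula at all places simultaneously.

\begin{thm}\label{T:main}
Let $D$ be a divisor on $A$. There are constants $\delta_0\ge2$ and $C$ with the following property. Let $B\subsetneq A$ be an abelian subvariety with $\delta=\delta(B)\ge\delta_0$, let $v$ be a place of $K$ and let $x\in A(\C_v)$. Then $Y=x+B$ is not contained in $\supp(D)$, and
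\[
 \left|\int\lambda_{D,v}\,d\mu_{Y,v}-\int\lambda_{D,v}\,d\mu_{A,v}\right|\le
 \begin{cases}
  C\delta^{-2}&\text{if $v$ is finite,}\\
  C\delta^{-2}\log\delta&\text{if $v$ is archimedean.}
 \end{cases}
\]
If $v$ is a finite place of potentially good reduction, the two integrals are equal.
\end{thm}

The exponent $2$ cannot be increased; see Remark~\ref{R:sharp}.

To state the global version, fix a symmetric ample line bundle $M$ on $A$. Let $h_M$ be the canonical height of cycles, not divided by the degree, and let a bar denote canonical metrics (see~\S\ref{SS:heights}). The \emph{Mahler measure} of $D$ is
\[
 m(D)=h_M(D)/\deg_M(A)\,.
\]
It does not depend on $M$, by~\eqref{E:mD} below.

\begin{thm}\label{T:global}
Let $D$ be a divisor on $A$. Let $B\subsetneq A$ be an abelian subvariety of dimension $b\ge1$ with $\delta=\delta(B)\ge\delta_0$, and let $Y=x+B$ with $x\in A(\overline K)$. Then
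\[
 h_M(D\cdot Y)=\bigl(\overline{\cO(D)}\cdot\overline M^{\,b}\mid Y\bigr)+\deg_M(Y)\left(m(D)+O\Bigl(\frac{\log\delta}{\delta^2}\Bigr)\right),
\]
where the implied constant is independent of $B$ and $x$. The first term on the right vanishes if $x$ is torsion, and it equals $h_M(Y)$ if $\cO(D)\simeq M$.
\end{thm}

This gives an abelian version of Smyth's theorem.

\begin{cor}\label{C:closed}
Let $D$ be an effective divisor on $A$. As $B$ runs through the non-zero abelian subvarieties not contained in $\supp(D)$, the numbers $m(D|_B)$ form a compact set. Its non-zero elements are bounded away from $0$.
\end{cor}

We prove Theorem~\ref{T:main} for finite $v$ in~\S\ref{SS:finite}. We show that on the skeleton of $Y$, the N\'eron function can be read off from a tropical theta function on the skeleton of $A$. The reduction of $A$ may have abelian subvarieties that do not lift. A trace argument in Section~\ref{S:relations} deals with these, uniformly in $v$.

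For archimedean $v$, we need to control the logarithmic singularity of $\lambda_{D,v}$ on $Y$, independently of the degree of $Y$. This is done in Theorem~\ref{T:small}, which holds for every real-analytic function on a compact torus and may be of use elsewhere. In~\S\ref{SS:arch} we combine it with the three circles theorem to obtain the error term.

\begin{rem}
Our results concern cosets of positive dimension. They do not cover Galois orbits of torsion points, which is the case needed for Ih's conjecture on integral torsion points~\cite{BIR08}.
\end{rem}

\subsection{Elliptic curves}\label{SS:elliptic}
Let $E/K$ be an elliptic curve and let $\hat h$ be the N\'eron--Tate height attached to the divisor $(O)$. The Mahler measure of a divisor on $E$ is the sum of the heights of its points. Up to normalisation, this is the elliptic Mahler measure of Everest and N\'i Fhlath\'uin~\cite{EF96}. For powers of $E$, Theorem~\ref{T:global} therefore takes the same shape as~\eqref{E:lawton}.

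\begin{cor}\label{C:elliptic}
Let $D$ be a divisor on $E^n$, where $n\ge2$. For $a\in\Z^n$, define $\iota_a\colon E\to E^n$ by $\iota_a(P)=(a_1P,\dots,a_nP)$. If $\rho(a)$ is large enough, then $\iota_a^*D$ is defined and
\[
 \sum_{P\in E(\overline K)}\ord_P(\iota_a^*D)\,\hat h(P)=m(D)+O\Bigl(\frac{\log\rho(a)}{\rho(a)^2}\Bigr)\,.
\]
\end{cor}

\subsection{Previous limit formulas}
Error terms in~\eqref{E:lawton} were found by Dimitrov--Habegger~\cite{DH24} and, for subtori of any dimension, by Brunault--Guilloux--Mehrabdollahei--Pengo~\cite{BGMP24}. As in Lawton's paper, the basic strategy is to separate the small values of $P$ from the rest, and we use it too.

On abelian varieties, Baker and Ih~\cite{BI04} proved that small subvarieties equidistribute with respect to continuous test functions. Chambert-Loir and Thuillier~\cite{CLT09} allow logarithmic singularities in the equidistribution of small points, but only along divisors of minimal height. On an abelian variety these are supported on torsion cosets, by Zhang's theorem~\cite{Zha98}. Autissier~\cite{Aut06} showed, already on the multiplicative group, that some such restriction is necessary for arbitrary small points. Torsion points on elliptic curves were treated by Baker--Ih--Rumely~\cite{BIR08}. For recent work on torsion points in higher dimension, see de Jong--Laga--Shokrieh~\cite{dJLaS26} and, over function fields, de Jong--Looper--Shokrieh~\cite{dJLoS26}. We know of no earlier proof of the convergence in Theorem~\ref{T:main} or Corollary~\ref{C:elliptic} for arbitrary $D$.

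\subsection{Notation}
For a place $v$ of $K$, we let $\C_v$ be the completion of an algebraic closure of $K_v$. Its absolute value extends one of the standard absolute values on $\Q$, and we set $n_v=[K_v:\Q_v]/[K:\Q]$. We write $\tau_x$ for translation by $x$ and $\Tr$ for the trace of an endomorphism of an abelian variety on its Tate modules. If $\dagger$ is a Rosati involution, then $\Tr(\alpha\beta^\dagger)$ is a positive definite bilinear form~\cite[\S21]{Mum70}.

We put $\T^n=\R^n/\Z^n$. A \emph{subtorus} of a compact real torus is a closed connected subgroup. Haar measures on subtori and their cosets have total mass $1$. Constants $C,C',\dots$ may change from line to line, but they never depend on $B$ or $x$.

\section{N\'eron functions and canonical measures}\label{S:neron}

We collect the standard facts that we need. A rigidified line bundle $L$ on $A$ has a canonical metric $\|\cdot\|_v$ at each place $v$; see~\cite{Zha95} and~\cite[\S9.5]{BG06}. If $s$ is a rational section with divisor $D$, then
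\[
 \lambda_{D,v}=-\log\|s\|_v
\]
is a N\'eron function. Up to additive constants, N\'eron functions are additive in $D$ and are compatible with homomorphisms and translations. These constants do not affect Theorem~\ref{T:main}.

Once $\mu_{A,v}$ has been defined for all abelian varieties, we set $\mu_{x+B,v}=(\tau_x)_*\mu_{B,v}$. We omit the index $v$ on metrics when the place is fixed.

\subsection{Complex uniformisation}\label{SS:complex}
Let $v$ be archimedean and write $A(\C)=\C^g/\Lambda$. Then $\mu_{A,v}$ is the Haar measure. A global section $s$ satisfies $\|s(z)\|=|\vartheta(z)|e^{-\mathsf H(z,z)}$, where $\vartheta$ is entire and $\mathsf H$ is a Hermitian form. Hence $\|s\|^2$ is real-analytic, $\|s\|$ is Lipschitz, and $\log\|s(z)\|+c|z|^2$ is plurisubharmonic for some $c>0$.

\subsection{Raynaud uniformisation}\label{SS:raynaud}
Let $v$ be finite and put $k=\C_v$. We follow~\cite{BL91} and~\cite[\S\S3--4]{FRSS18}. There is an extension
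\[
 0\longrightarrow T\longrightarrow G\overset{q}{\longrightarrow}A_0\longrightarrow0
\]
of an abelian variety $A_0/k$ with good reduction by an algebraic torus $T$, together with a discrete subgroup $\Pi\subset G(k)$ and a quotient map $p\colon G^{\mathrm{an}}\to G^{\mathrm{an}}/\Pi=A_k^{\mathrm{an}}$. We have $T=0$ exactly when $A$ has potentially good reduction at $v$.

Let $X$ be the character group of $T$ and let $N=\Hom(X,\R)$. Each $\chi\in X$ gives a rigidified line bundle $G_\chi\in\Pic^0(A_0)$ and a nowhere vanishing section $e_\chi$ of $q^*G_\chi$, with $e_\chi(y+t)=\chi(t)e_\chi(y)$ for $t\in T(k)$. Rigidified line bundles on $A_0$ extend to its smooth model, so they carry model metrics $\|\cdot\|_0$. The formula
\[
 \langle\chi,\trop(y)\rangle=-\log\|e_\chi(y)\|_0
\]
defines a homomorphism $\trop\colon G(k)\to N$. Its image is $\trop(T(k))$, which is dense in $N$. Hence its kernel $G^1$ surjects onto $A_0(k)$. Moreover, $\trop$ identifies $\Pi$ with a full lattice in $N$, and it induces a map from $A(k)$ to the compact torus $\Sigma=N/\Pi$.

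The torus $\Sigma$ embeds into the Berkovich space $A_k^{\mathrm{an}}$ as its skeleton, and $\mu_{A,v}$ is the Haar measure on $\Sigma$. All these objects are functorial for homomorphisms. For an abelian subvariety $B$, we denote them by $T_B$, $G_B$, $B_0$, $\Pi_B$ and $\Sigma_B$.

\begin{prop}[{\cite[\S\S5--6]{BL91}, \cite[\S\S3--4]{FRSS18}; see also~\cite{Gub10, dJS22}}]\label{P:theta}
Let $s$ be a non-zero global section of a canonically metrised ample line bundle $L$ on $A_k$.
\begin{enumerate}
\item We have $p^*L\simeq q^*L_0$ for an ample line bundle $L_0$ on $A_0$. Under this isomorphism $\|\cdot\|=e^{-Q\circ\trop}\|\cdot\|_0$, where $Q$ is a polynomial on $N$ of degree at most $2$.
\item There is an expansion $p^*s=\sum_{\chi\in X}q^*a_\chi\otimes e_\chi$ with $a_\chi\in H^0(A_0,L_0\otimes G_\chi^{-1})$. If $|a_\chi|$ denotes the supremum norm, then $|a_\chi|e^{-\langle\chi,u\rangle}\to0$ as $\chi\to\infty$, locally uniformly in $u\in N$.
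\item The restriction of $\log\|s\|$ to $\Sigma$ is the continuous function
\begin{equation}\label{E:theta}
 \theta_s(u)=\max_{\chi\in X}\bigl(\log|a_\chi|-\langle\chi,u\rangle\bigr)-Q(u)\,.
\end{equation}
For $x\in A(k)$, we have $\theta_s(\trop x)=\log\sup_{z\in G^1}\|s(x+p(z))\|$.
\end{enumerate}
\end{prop}

\subsection{Heights of cycles}\label{SS:heights}
We use Zhang's intersection numbers~\cite{Zha95}, divided by the degree of the ground field. For a cycle $Z$ of dimension $d$, we set $h_M(Z)=(\overline M^{\,d+1}\mid Z)$. For a point, this is the N\'eron--Tate height. If $Z$ is an irreducible subvariety over $\overline K$, then $h_M(Z)\ge0$, with equality if and only if $Z$ is a torsion coset~\cite{Zha95, Zha98}.

Let $Y\not\subset\supp(D)$ be a coset of dimension $b\ge1$ with a point over a finite extension $K'/K$. At a place $w$ of $K'$, the measure $c_1(\overline M|_Y)_w^b$ equals $\deg_M(Y)\mu_{Y,w}$; for finite $w$, see~\cite[Corollary~7.3]{Gub10}. The induction formula of Chambert-Loir and Thuillier~\cite{CLT09} therefore reads
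\begin{equation}\label{E:bezout}
 h_M(D\cdot Y)=\bigl(\overline{\cO(D)}\cdot\overline M^{\,b}\mid Y\bigr)-\deg_M(Y)\sum_wn_w\int\lambda_{D,w}\,d\mu_{Y,w}\,.
\end{equation}

If $Y$ is a torsion coset, the first term on the right vanishes. Indeed, $[n]_*Y=n^{2b}Y$ for some $n>1$, whereas $[n]^*$ multiplies the contributions of the symmetric and antisymmetric parts of $\cO(D)$ by $n^{2b+2}$ and $n^{2b+1}$, respectively. Taking $Y=A$, we find
\begin{equation}\label{E:mD}
 m(D)=-\sum_vn_v\int\lambda_{D,v}\,d\mu_{A,v}\,.
\end{equation}

\section{Analytic functions on compact tori}\label{S:analytic}

This section is devoted to the following result. For trigonometric polynomials, an estimate of this kind is the main step in~\cite{Law83}.

\begin{thm}\label{T:small}
Let $F\colon\T^n\to\C$ be real-analytic. There are constants $C,\alpha>0$ such that, for every coset $Y$ of every subtorus of $\T^n$ and every $\varepsilon>0$, the Haar measure $\mu_Y$ satisfies
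\[
 \mu_Y\bigl\{y\in Y:|F(y)|<\varepsilon\sup\nolimits_Y|F|\bigr\}\le C\varepsilon^\alpha\,.
\]
\end{thm}

We first treat segments of length $1$. We then show that $F$ can be small on a whole segment only where one of finitely many analytic functions on quotient tori is small. This allows an induction on $n$.

\subsection{A Bernstein inequality}
The next lemma is a version of the Bernstein inequality for analytic families; compare~\cite{FY97}. We include a proof.

\begin{lem}\label{L:bernstein}
Let $P\subset\R^m$ be compact and semialgebraic, let $\Omega\subset\C^n$ be open and connected, and let $\Phi$ be holomorphic near $P\times\Omega$. Let $K_0\subset K_1\subset\Omega$ be compact semialgebraic sets such that no non-zero holomorphic function on $\Omega$ vanishes on $K_0$. Then there is a constant $C$ such that
\[
 \sup_{K_1}|\Phi(p,\cdot)|\le C\sup_{K_0}|\Phi(p,\cdot)|\qquad\text{for all }p\in P\,.
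\]
\end{lem}

\begin{proof}
The set
\[
 S=\Bigl\{(p,r)\in P\times(0,1]:\sup_{K_0}|\Phi(p,\cdot)|<r\sup_{K_1}|\Phi(p,\cdot)|\Bigr\}
\]
is bounded and subanalytic~\cite{BM88}. If the lemma fails, its closure contains a point $(p_0,0)$. By the curve selection lemma~\cite{Hir73}, there is a real-analytic arc $(p(t),r(t))$ that passes through $(p_0,0)$ at $t=0$ and lies in $S$ for small $t>0$.

Expand $\Phi(p(t),z)=\sum_jt^j\Psi_j(z)$, with each $\Psi_j$ holomorphic on $\Omega$. The inequality defining $S$ is strict, so some $\Psi_j$ is non-zero. Take the least such $j$. Then $t^{-j}\Phi(p(t),\cdot)\to\Psi_j$ uniformly on $K_1$ as $t\to0$. Since $r(t)\to0$, the function $\Psi_j$ vanishes on $K_0$, which is a contradiction.
\end{proof}

\subsection{Segments}
We view $F$ as a periodic function on $\R^n$. It extends holomorphically to a tube around $\R^n$. The following lemma says that $F$ is good on segments, in the terminology of Kleinbock and Margulis~\cite{KM98}.

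\begin{lem}\label{L:segment}
There are constants $C,\alpha_0>0$ such that, for all $x\in\T^n$, all unit vectors $u\in\R^n$ and all $\varepsilon>0$, the function $f(t)=F(x+tu)$ satisfies
\[
 \operatorname{meas}\bigl\{t\in[0,1]:|f(t)|<\varepsilon\sup\nolimits_{[0,1]}|f|\bigr\}\le C\varepsilon^{\alpha_0}\,.
\]
\end{lem}

\begin{proof}
We may assume that $f\ne0$, and we rescale it so that $\sup_{[0,1]}|f|=1$. By Lemma~\ref{L:bernstein}, all these rescaled functions are uniformly bounded on a fixed open rectangle $U\subset\C$ containing $[0,1]$. By Montel's theorem, their closure $\mathcal F$ in $\cO(U)$ is compact, and $0\notin\mathcal F$.

Let $f_0\in\mathcal F$. Choose an open rectangle $U'\supset[0,1]$ with closure in $U$ such that $f_0$ has no zero on $\partial U'$. Let $d$ be the number of its zeros in $U'$. By Rouch\'e's theorem, every $f$ close to $f_0$ has the form $f=Ph$, where $P$ is monic of degree $d$ with all roots in $U'$, and $h$ has no zero in $\overline{U'}$. On $\partial U'$ we have $|h|\ge c$, with $c>0$ independent of $f$. By the minimum principle, the same bound holds on $U'$.

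The set in question is thus contained in $\{|P|<\varepsilon/c\}$. If $d\ge1$, it has measure at most $2d(\varepsilon/c)^{1/d}$. If $d=0$, it is empty for $\varepsilon\le c$. Finitely many such neighbourhoods cover $\mathcal F$.
\end{proof}

The next lemma is the main step. In it, the direction $u'$ need not be tangent to $H$.

\begin{lem}\label{L:key}
Let $u\in\R^n$ be a unit vector, let $H$ be the closure of $\R u$ in $\T^n$, and set
\[
 F_H(x)=\int_H|F(x+y)|^2\,dy\,.
\]
There are a constant $C$ and a neighbourhood $U$ of $u$ such that, for all $x\in\T^n$ and $u'\in U$,
\begin{equation}\label{E:key}
 |F(x)|^2\le CF_H(x)\qquad\text{and}\qquad F_H(x)\le C\sup_{0\le t\le1}|F(x+tu')|^2\,.
\end{equation}
\end{lem}

\begin{proof}
Choose a linear map $\jmath\colon\R^d\to\R^n$ that induces an isomorphism $\T^d\simeq H$, and write $u=\jmath(a)$. For $x,w\in\R^n$, set
\[
 \Phi_{x,w}(y,\zeta)=F\bigl(x+\jmath(y)+\zeta w\bigr)\,.
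\]
There are $\tau,w_0>0$ such that this function is holomorphic for $|\im y|<2\tau$ and $|\zeta|<3$ whenever $|w|\le w_0$. Put
\[
 \sigma_{x,w}=\sup_{\R^d\times[0,1]}|\Phi_{x,w}|\,,\qquad
 S_{x,w}(R)=\sup_{|\im y|\le\tau,\ |\zeta|\le R}|\Phi_{x,w}(y,\zeta)|\,.
\]
By periodicity, we can restrict $x$ and the real part of $y$ to unit cubes. Lemma~\ref{L:bernstein} then gives a constant $C_1\ge1$ such that
\begin{equation}\label{E:doubling}
 S_{x,w}(2)\le C_1\sigma_{x,w}\le C_1S_{x,w}(1)\qquad\text{for }|w|\le w_0\,.
\end{equation}
Since $S_{x,w}(Rr)=S_{x,Rw}(r)$, we may iterate this inequality. We obtain
\begin{equation}\label{E:growth}
 S_{x,w}(2^i)\le C_1^i\sigma_{x,w}\qquad\text{for all }i\ge1\text{ with }2^i|w|\le w_0\,.
\end{equation}

Take $w=0$ in~\eqref{E:doubling}. By Cauchy's estimates, the restriction of $F$ to $x+H$ has Lipschitz constant at most $C\sup_{x+H}|F|$. Hence $|F|\ge\frac12\sup_{x+H}|F|$ on a ball in $x+H$ whose radius is independent of $x$. This proves the first inequality in~\eqref{E:key}.

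Suppose that the second inequality fails for all $C$ and $U$. Note that $F_H(x)\le\sigma_{x,w}^2$ and that $F(x+t(u+w))=\Phi_{x,w}(ta,t)$. So there are sequences $x_j$ and $w_j\to0$, with $\sigma_{x_j,w_j}>0$, such that $\Phi_j=\Phi_{x_j,w_j}/\sigma_{x_j,w_j}$ satisfies
\begin{equation}\label{E:vanish}
 \sup_{0\le t\le1}|\Phi_j(ta,t)|\longrightarrow0\,.
\end{equation}
By~\eqref{E:growth} and Montel's theorem, a subsequence converges locally uniformly on $\{|\im y|<\tau\}\times\C$. The limit $\Phi$ is $\Z^d$-periodic in $y$, and its supremum on $\R^d\times[0,1]$ is $1$. By~\eqref{E:growth}, it has polynomial growth in $\zeta$. Therefore
\[
 \Phi(y,\zeta)=\sum_{i=0}^ec_i(y)\zeta^i\,,\qquad c_e\ne0\,,
\]
with periodic holomorphic functions $c_i$.

By~\eqref{E:vanish}, we have $\Phi(ta,t)=0$ for $t\in[0,1]$, and hence for all real $t$. The $c_i$ are bounded on $\R^d$, so dividing by $t^e$ shows that $c_e(ta)\to0$ as $t\to\infty$. But every half-line $\{ta:t\ge t_0\}$ is dense in $\T^d$, by Kronecker's theorem. Thus $c_e=0$, a contradiction.
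\end{proof}

\subsection{Cosets}
\begin{proof}[Proof of Theorem~\ref{T:small}]
We use induction on $n$. If $Y$ is a point, and in particular if $n=0$, the inequality holds for any $C\ge1$. Cover the unit sphere by finitely many of the neighbourhoods $U$ from Lemma~\ref{L:key}. Each associated subtorus $H$ has positive dimension, and $F_H$ is a real-analytic function on $\T^n/H$. So the theorem holds for these finitely many functions $F_H$, with a common exponent $\alpha_1$.

Let $Y$ be a coset of positive dimension, and put $\sigma=\sup_Y|F|$. Choose a unit vector $u'$ tangent to $Y$. Let $H$ be the subtorus associated with a member of the cover that contains $u'$. Set
\[
 Z=\Bigl\{y\in Y:\sup_{0\le t\le1}|F(y+tu')|<\varepsilon^{1/2}\sigma\Bigr\}\,.
\]
For $y\in Z$, the two inequalities~\eqref{E:key} give
\[
 F_H(y)<C\varepsilon\sigma^2\le C^2\varepsilon\sup\nolimits_YF_H\,.
\]
The image of $Y$ in $\T^n/H$ is a coset of a subtorus, and $\mu_Y$ pushes forward to its Haar measure. Hence $\mu_Y(Z)\le C'\varepsilon^{\alpha_1}$ by induction.

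Since $\mu_Y$ is invariant under translation by $tu'$, Fubini's theorem gives
\[
 \mu_Y\{|F|<\varepsilon\sigma\}=\int_Y\operatorname{meas}\{t\in[0,1]:|F(y+tu')|<\varepsilon\sigma\}\,d\mu_Y(y)\,.
\]
The integrand is at most $1$ on $Z$. Outside $Z$, it is at most $C\varepsilon^{\alpha_0/2}$ by Lemma~\ref{L:segment}. The theorem follows with $\alpha=\min(\alpha_1,\alpha_0/2)$.
\end{proof}

\section{Abelian subvarieties without small relations}\label{S:relations}

In this section, $B\subsetneq A$ is an abelian subvariety. We show that a small relation in a uniformisation or in a reduction of $B$ forces $\delta(B)$ to be small. Consider the right ideal
\[
 I_B=\{\alpha\in\End(A):\alpha(A)\subset B\}\,.
\]

\begin{lem}\label{L:trace}
Let $\ell\colon\End(A)\to\Z$ be a non-zero additive map that vanishes on $I_B$. Then $\delta(B)\le C\|\ell\|$, where $\|\ell\|$ is the dual norm and $C$ is independent of $\ell$.
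\end{lem}

\begin{proof}
The form $\Tr(\alpha\beta)$ on $\End(A)$ is integral and non-degenerate. Let $\Delta$ be its discriminant. Then there is $\varphi\in\End(A)$ with $\Delta\ell(\alpha)=\Tr(\varphi\alpha)$ for all $\alpha$. We have $\varphi\ne0$ and $\|\varphi\|\le C\|\ell\|$.

By Poincar\'e reducibility, there is $e\in\End(A)$ with $e(A)=B$. For every $\beta\in\End(A)$ we have $e\beta\in I_B$, and so $\Tr(\varphi e\beta)=0$. Hence $\varphi e=0$, that is, $\varphi(B)=0$.
\end{proof}

\subsection{Lattices}
Fix a place $v$. If $v$ is archimedean, let $\Lambda(A)=H_1(A(\C),\Z)$. If $v$ is finite, let $\Lambda(A)$ be either $\Pi$ or the cocharacter lattice of $T$. In each case, $\Lambda$ is an additive covariant functor. We fix a Euclidean norm on $\Lambda(A)\otimes\R$.

\begin{lem}\label{L:lattice}
If a non-zero $\kappa\in\Hom(\Lambda(A),\Z)$ vanishes on the image of $\Lambda(B)$, then $\delta(B)\le C|\kappa|$.
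\end{lem}

\begin{proof}
Choose $\gamma$ in a fixed basis of $\Lambda(A)$ with $\kappa(\gamma)\ne0$, and set $\ell(\alpha)=\kappa(\alpha_*\gamma)$. Then $\ell(1)\ne0$ and $\|\ell\|\le C|\kappa|$. Every $\alpha\in I_B$ factors through $B$, so $\ell(\alpha)=0$. Now apply Lemma~\ref{L:trace}.
\end{proof}

\begin{cor}\label{C:dense}
If $v$ is archimedean, every point of $A(\C)$ lies within distance $C/\delta(B)$ of $B(\C)$. If $v$ is finite, every point of $\Sigma$ lies within distance $C/\delta(B)$ of the image of $\Sigma_B$.
\end{cor}

\begin{proof}
In both cases we have a subtorus $H$ of a torus $V/\Lambda(A)$, of dimension $n$ say. Let $r$ be the largest distance from a point to $H$; we may assume that $r>0$. Then $r$ is the covering radius of the projection of $\Lambda(A)$ to $(\Lie H)^\perp$. The dual of this projected lattice consists of the elements of $\Hom(\Lambda(A),\Z)$ that vanish on $\Lie H$. By the transference theorem~\cite[Theorem~2.2]{Ban93}, it contains a non-zero $\kappa$ with $|\kappa|\le n/(2r)$. Lemma~\ref{L:lattice} gives $\delta(B)\le C/r$.
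\end{proof}

\subsection{Reductions}
Let $v$ be finite. Let $\tilde A$ be the reduction of $A_0$, and let $\tilde B\subset\tilde A$ be the image of the reduction of $B_0$. Each $\alpha\in\End(A)$ induces $\tilde\alpha\in\End(\tilde A)$, and $\tilde\alpha(\tilde A)\subset\tilde B$ if $\alpha\in I_B$.

\begin{prop}\label{P:reduction}
Let $\tilde L$ be an ample line bundle on $\tilde A$. There is a constant $C$ such that $\delta(B)\le C$ whenever a translate of $\tilde B$ lies in an effective divisor $\tilde D$ numerically equivalent to $\tilde L$. If $v$ runs through the places of potentially good reduction and $\tilde L$ is the reduction of a fixed ample line bundle $L$ on $A$, then $C$ can be chosen independently of $v$.
\end{prop}

\begin{proof}
Put $g_0=\dim\tilde A$. We first find a proper abelian subvariety $S\supset\tilde B$ of bounded degree, by a stabiliser argument as in~\cite{BZ96}. The closed set
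\[
 W=\{w\in\tilde A:w+\tilde B\subset\supp(\tilde D)\}
\]
is non-empty and invariant under $\tilde B$. Hence $u+W\subset\supp(\tilde D)$ is equivalent to $u+W\subset W$, and therefore to $u+W=W$. So the stabiliser of $W$ is $\bigcap_{w\in W}(\supp(\tilde D)-w)$. It is a proper closed subgroup containing $\tilde B$. Let $S$ be its reduced identity component and let $d=\dim S<g_0$.

Suppose that $V\supsetneq S$ is an irreducible subvariety. Since $S$ is a component of the stabiliser, some divisor $\tilde D-w$ with $w\in W$ does not contain $V$. Let $V'$ be a component of their intersection that contains $S$. Then $\dim V'=\dim V-1$ and $\deg_{\tilde L}V'\le\deg_{\tilde L}V$. Starting from $V=\tilde A$ and repeating this step, we find $\deg_{\tilde L}S\le\deg_{\tilde L}\tilde A$.

Let $j\colon S\to\tilde A$ be the inclusion, and let $\phi$ and $\phi_S=j^\vee\phi j$ be the polarisations defined by $\tilde L$ and $\tilde L|_S$. Then
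\[
 \epsilon=j\,\phi_S^{-1}j^\vee\phi\in\End(\tilde A)\otimes\Q
\]
is an idempotent fixed by the Rosati involution, with $\epsilon j=j$ and $\Tr(\epsilon)=2d$. It becomes an endomorphism after multiplication by
\[
 \nu=\deg\phi_S=\bigl(\deg_{\tilde L}(S)/d!\bigr)^2\le(\deg_{\tilde L}\tilde A)^2\,.
\]
So $\ell(\alpha)=\Tr(\nu(1-\epsilon)\tilde\alpha)$ is an integer for every $\alpha\in\End(A)$. The map $\ell$ vanishes on $I_B$, and $\ell(1)=2\nu(g_0-d)\ne0$. By the Cauchy--Schwarz inequality,
\[
 |\ell(\alpha)|\le(\deg_{\tilde L}\tilde A)^2\sqrt{2g}\,\Tr(\tilde\alpha\tilde\alpha^\dagger)^{1/2}\,.
\]
Lemma~\ref{L:trace} now bounds $\delta(B)$. At places of potentially good reduction, specialisation preserves degrees, traces and the Rosati involution. The last bound is then independent of $v$.
\end{proof}

\section{Local limit formulas}\label{S:local}

We now prove Theorem~\ref{T:main}. Every divisor on $A$ is a difference of two effective ample divisors. By additivity, we may therefore assume that $D$ is the divisor of a global section $s$ of an ample line bundle $L$. Theorem~\ref{T:main} is then the combination of Theorems~\ref{T:finite} and~\ref{T:arch} below.

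\subsection{Finite places}\label{SS:finite}
We prove the following more precise statement.

\begin{thm}\label{T:finite}
There are constants $\delta_0$ and $C$ with the following property. Let $v$ be finite, let $\delta(B)\ge\delta_0$ and let $x\in A(\C_v)$. Let $H\subset\Sigma$ be the image of $\Sigma_B$. Then $s$ does not vanish identically on $Y=x+B$, and
\begin{equation}\label{E:tropical}
 \int\log\|s\|\,d\mu_{Y,v}=\int_H\theta_s(\trop x+w)\,dw\,.
\end{equation}
This number differs from $\int\log\|s\|\,d\mu_{A,v}$ by at most $C\delta(B)^{-2}$. The two are equal if $A$ has potentially good reduction at $v$.
\end{thm}

We use the notation of Proposition~\ref{P:theta}. Fix a compact set $\Omega\subset N$ that surjects onto $\Sigma$. Let $X_0\subset X$ be the set of characters that attain the maximum in~\eqref{E:theta} for some $u\in\Omega$. It is finite by Proposition~\ref{P:theta}(2). By Lemma~\ref{L:lattice} and Proposition~\ref{P:reduction}, there is $\delta_0$ such that the following conditions hold when $\delta(B)\ge\delta_0$.
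\begin{enumerate}
\item[(a)] Distinct elements of $X_0$ have distinct restrictions to $T_B$.
\item[(b)] No translate of $\tilde B$ lies in an effective divisor numerically equivalent to the reduction of $L_0$.
\end{enumerate}
At places of potentially good reduction, (a) is empty and the bound for (b) is uniform. There are only finitely many other places, so one $\delta_0$ works for all $v$.

In the next lemma, we suppress the maps from $G_B$ to $G$ and to $A$.

\begin{lem}\label{L:nocancel}
Suppose that \textup{(a)} and \textup{(b)} hold. Then, for all $x\in A(k)$,
\[
 \log\sup_{z\in G_B^1}\|s(x+z)\|=\theta_s(\trop x)\,.
\]
\end{lem}

\begin{proof}
The group $G_B^1$ maps to $G^1$, so Proposition~\ref{P:theta}(3) gives the inequality $\le$. For the converse, lift $x$ to $y\in G(k)$ with $u=\trop y\in\Omega$. Choose $\chi_0\in X_0$ that attains the maximum at $u$, and put $\sigma=|a_{\chi_0}|e^{-\langle\chi_0,u\rangle}$.

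After scaling to norm $1$, the section $a_{\chi_0}$ has non-zero reduction. By (b), this reduction does not vanish identically on any translate of $\tilde B$. Moreover, $G_B^1$ surjects onto the closed points of $\tilde B$. After translating $y$ by an element of $G_B^1$, which changes neither side of the formula, we may therefore assume that $\|a_{\chi_0}(q(y))\|_0=|a_{\chi_0}|$.

For $t$ in the unit torus $T_B(k)\cap G_B^1$, we have
\[
 (p^*s)(y+t)=\sum_{\chi\in X}\chi(t)\,a_\chi(q(y))\otimes e_\chi(y)
\]
in the fibre of $L_0$ at $q(y)$. The term indexed by $\chi_0$ has norm $\sigma$. By (a), every other character with the same restriction to $T_B$ lies outside $X_0$, so its term has norm less than $\sigma$. Collecting terms, we obtain a convergent Laurent series in $t$ with a coefficient of norm $\sigma$.

The supremum of such a series on the unit torus is the largest norm of a coefficient. By Proposition~\ref{P:theta}(1), the supremum in the lemma is thus at least $\sigma e^{-Q(u)}=e^{\theta_s(u)}$.
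\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
By Lemma~\ref{L:nocancel}, the section $s'=(\tau_x^*s)|_B$ is non-zero. Its metric is canonical up to a constant factor, so Proposition~\ref{P:theta} applies to $B$ and $s'$. Let $\iota\colon\Sigma_B\to\Sigma$ be the natural map. Applying Lemma~\ref{L:nocancel} to all points of $Y(k)$, we find
\[
 \theta_{s'}(w)=\theta_s(\trop x+\iota(w))
\]
for a dense set of $w\in\Sigma_B$. By continuity, this holds for all $w$, and integration gives~\eqref{E:tropical}. If $A$ has potentially good reduction at $v$, then $\Sigma$ is a point and we are done.

For each of the finitely many remaining places, consider $\Theta(u)=\int_H\theta_s(u+w)\,dw$. This function is continuous and $H$-invariant, and it has the same mean on $\Sigma$ as $\theta_s$. The function $\theta_s+Q$ is convex and $\deg Q\le2$. So there is $c>0$, independent of $B$, such that
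\begin{equation}\label{E:semiconvex}
 \Theta(u+h)+\Theta(u-h)\ge2\Theta(u)-c|h|^2\qquad\text{for all }u,h\in N\,.
\end{equation}
The set where $\Theta$ is maximal is $H$-invariant. By Corollary~\ref{C:dense}, every point therefore has the form $u+h$ with $\Theta(u)=\max\Theta$ and $|h|\le C/\delta(B)$. Then~\eqref{E:semiconvex} gives $\Theta(u+h)\ge\max\Theta-c|h|^2$. Hence $\Theta$ differs from its mean by at most $C'\delta(B)^{-2}$.
\end{proof}

\begin{rem}\label{R:sharp}
The bound $C\delta(B)^{-2}$ is attained up to a constant. Let $E$ have multiplicative reduction at $v$, and rescale $\log|\cdot|$ so that its skeleton is $\R/\Z$. After enlarging $K$, choose a point $P_0$ of order $2$ with $\trop P_0=\frac12$, a function $h$ on $E$ with divisor $2(O)-2(P_0)$, and $\gamma\in K$ with $\log|\gamma|=\frac14$. On the skeleton, $\log|h|$ equals $f(u)=\operatorname{dist}(u,\Z)$ up to a constant.

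Let $D$ be the divisor of $h(P_1)+\gamma h(P_2)$ on $E^2$. Up to a constant, $-\lambda_{D,v}$ restricts to
\[
 \theta(u,w)=\max\bigl(f(u),f(w)+\tfrac14\bigr)
\]
on $\Sigma=\T^2$. If $f(w)\ge\frac14$, this is constant in $u$. If $|w|<\frac14$, its second derivative in $u$ has mass $1$ at each of $\pm(|w|+\frac14)$ and mass $-2$ at $\frac12$. Its Fourier coefficient at $(n,-1)$ is therefore
\[
 \int_{-1/4}^{1/4}\frac{(-1)^n-\cos\bigl(2\pi n(|w|+\frac14)\bigr)}{2\pi^2n^2}\,e^{2\pi iw}\,dw=\frac{(-1)^n}{2\pi^3n^2}+O(n^{-3})\,.
\]
Let $B_n$ be the graph of $[n]$, so that $\delta(B_n)\asymp n$. The character $(n,-1)$ is trivial on the image $H$ of $\Sigma_{B_n}$. So the number above is also a Fourier coefficient of the average of $\theta$ over $H$. By~\eqref{E:tropical} and additivity, for large $n$ the error in Theorem~\ref{T:main} is at least $c\,\delta(B_n)^{-2}$ for some translate of $B_n$, where $c>0$.
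\end{rem}

\subsection{Archimedean places}\label{SS:arch}
We now let $v$ be archimedean and use the notation of~\S\ref{SS:complex}.

\begin{thm}\label{T:arch}
There are constants $\delta_0\ge2$ and $C$ such that, if $\delta(B)\ge\delta_0$ and $x\in A(\C)$, then $s$ does not vanish identically on $Y=x+B$ and
\[
 \left|\int\log\|s\|\,d\mu_{Y,v}-\int\log\|s\|\,d\mu_{A,v}\right|\le C\,\frac{\log\delta(B)}{\delta(B)^2}\,.
\]
\end{thm}

For $z\in\C^g$, we set
\[
 \Theta(z)=\int_{B(\C)}\log\|s(z+w)\|\,dw\,.
\]

\begin{lem}\label{L:holder}
There are constants $\delta_0$, $C$ and $0<\beta<1$ such that, if $\delta(B)\ge\delta_0$, then $\Theta$ is finite everywhere and
\[
 |\Theta(z)-\Theta(z')|\le C|z-z'|^\beta\qquad\text{for all }z,z'\in\C^g\,.
\]
\end{lem}

\begin{proof}
By Corollary~\ref{C:dense}, if $\delta(B)$ is large, then every coset $Y$ of $B(\C)$ meets the open set where $\|s\|>\frac12\max\|s\|$. Apply Theorem~\ref{T:small} to the real-analytic function $\|s\|^2$ on $A(\C)\simeq\T^{2g}$. We obtain $C,\alpha>0$, independent of $Y$, such that $\mu_Y\{\|s\|<t\}\le Ct^\alpha$ for all $t>0$.

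For $\eta>0$, put $f_\eta=\log\max(\|s\|,\eta)$. Then
\[
 0\le\int_Y\bigl(f_\eta-\log\|s\|\bigr)\,d\mu_Y=\int_0^\eta\mu_Y\{\|s\|<t\}\,\frac{dt}t\le\frac C\alpha\,\eta^\alpha\,.
\]
In particular, $\Theta$ is finite. The function $f_\eta$ has Lipschitz constant at most $C/\eta$, so
\[
 |\Theta(z)-\Theta(z')|\le C'\bigl(\eta^\alpha+|z-z'|/\eta\bigr)\,.
\]
Taking $\eta=|z-z'|^{1/(1+\alpha)}$ gives the result with $\beta=\alpha/(1+\alpha)$.
\end{proof}

We have no control over the size of $\beta$. However, plurisubharmonicity ensures that $\beta$ affects only the constant in Theorem~\ref{T:arch}.

\begin{proof}[Proof of Theorem~\ref{T:arch}]
Let $R=C/\delta(B)$ be the distance in Corollary~\ref{C:dense}. We take $\delta_0$ so large that $R\le\frac12$ and Lemma~\ref{L:holder} applies. Since $\Theta$ is finite, $s$ does not vanish identically on any coset of $B$.

Fix $z_0\in\C^g$, and let $c$ be as in~\S\ref{SS:complex}. For each $w$, the function $z\mapsto\log\|s(z+w)\|+c|z-z_0|^2$ is plurisubharmonic. Hence so is the continuous function
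\[
 \Psi(z)=\Theta(z)+c|z-z_0|^2\,.
\]
By Hadamard's three circles theorem, applied on complex lines through $z_0$, the function $\psi(r)=\max_{|z-z_0|\le r}\Psi(z)$ is convex in $\log r$.

The set where $\Theta$ is maximal is invariant under $B(\C)$, so it meets the closed ball of radius $R$ around $z_0$. Therefore
\[
 \max\Theta\le\psi(R)\le\psi(2R)\le\max\Theta+4cR^2\,.
\]
Put $r=R^{2/\beta}<R$. Convexity gives
\[
 \psi(R)-\psi(r)\le\frac{\psi(2R)-\psi(R)}{\log2}\,\log\frac Rr\le CR^2\log\frac1R\,.
\]
On the other hand, Lemma~\ref{L:holder} gives
\[
 \psi(r)\le\Theta(z_0)+Cr^\beta+cr^2\le\Theta(z_0)+C'R^2\,.
\]
Combining the last three displays, we obtain
\[
 \max\Theta-\Theta(z_0)\le C''R^2\log\frac1R\,.
\]
This holds for every $z_0$. By Fubini's theorem, the mean of $\Theta$ on $A(\C)$ is $\int\log\|s\|\,d\mu_{A,v}$, and the theorem follows.
\end{proof}

\section{Global limit formulas}\label{S:global}

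It remains to sum over the places and to deduce the two corollaries.

\begin{proof}[Proof of Theorem~\ref{T:global}]
Let $K'=K(x)$. A place $w$ of $K'$ above $v$ allows us to view $x$ as a point of $A(\C_v)$, and $\sum_{w\mid v}n_w=n_v$. Theorem~\ref{T:main} is uniform in this point, and it gives a non-zero error only above a fixed finite set of places of $K$. Hence
\[
 \sum_wn_w\int\lambda_{D,w}\,d\mu_{Y,w}=\sum_vn_v\int\lambda_{D,v}\,d\mu_{A,v}+O\Bigl(\frac{\log\delta}{\delta^2}\Bigr)\,.
\]
The formula now follows from~\eqref{E:bezout} and~\eqref{E:mD}. For the last sentence of the theorem, see~\S\ref{SS:heights}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:closed}]
Let $(B_j)$ be a sequence of non-zero abelian subvarieties not contained in $\supp(D)$. Choose an abelian subvariety $A'$ of minimal dimension that contains infinitely many terms, and pass to that subsequence. Then $A'\not\subset\supp(D)$.

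If $B_j=A'$ infinitely often, we pass to those terms. Otherwise, we discard the terms equal to $A'$. By minimality, no non-zero endomorphism of $A'$ kills infinitely many $B_j$. So $\delta(B_j)$, computed in $A'$, tends to infinity, and Theorem~\ref{T:global} applies to $A'$ and $D|_{A'}$. In both cases, $m(D|_{B_j})\to m(D|_{A'})$. This proves compactness.

If the limit is $0$, then $D|_{A'}$ is supported on torsion cosets, by Zhang's theorem recalled in~\S\ref{SS:heights}. The same then holds for each $D|_{B_j}$, so $m(D|_{B_j})=0$. Thus no sequence of non-zero values tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:elliptic}]
We may enlarge $K$ so that all endomorphisms of $E$ are defined over $K$. Pulling back a divisor on $E$ by a non-zero integer does not change the sum of the heights of its points. So we may assume that $a$ is primitive. Then $\iota_a$ is an isomorphism onto its image $B$.

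Let $\varphi\ne0$ be an endomorphism of $E^n$ that kills $B$. A non-zero row $(\varphi_1,\dots,\varphi_n)$ of its matrix satisfies $\sum a_i\varphi_i=0$. Taking coordinates in a $\Z$-basis of $\End(E)$, we find a non-zero integer vector of length at most $C\|\varphi\|$ that is orthogonal to $a$. Hence $\rho(a)\le C\delta(B)$.

Let $M$ be the exterior product of $n$ copies of $\cO((O))$. Then $\deg_M(B)=|a|^2$ and $h_M(\iota_a(P))=|a|^2\hat h(P)$. So the sum in the corollary equals $h_M(D\cdot B)/\deg_M(B)$, and Theorem~\ref{T:global} with $x=0$ gives the result.
\end{proof}

\end{document}
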